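\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Learning Mixtures of Gaussians at a Single Noise Level:\\
A Short Analysis of the DDPM Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shah, Chen and Klivans proved that gradient descent on the denoising diffusion
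probabilistic model (DDPM) objective learns Gaussian mixtures. Their proof
approximates gradient descent by power iteration at high noise and by the EM
algorithm at low noise. We give short, direct proofs of both of their guarantees:
\begin{enumerate}
\item For two Gaussians with $1/\poly(d)$-separated centers, randomly initialized
gradient descent converges linearly at any fixed noise level. It needs no second
stage and no projection, and it uses $\poly(d)/\eps^2$ samples, in place of
$\poly(d)/\eps^8$.
\item For $K$ Gaussians with $\Omega(\sqrt{\log K})$-separated centers, each step
from a warm start halves the error, up to sampling noise.
\end{enumerate}
Both proofs write the gradient exactly as a matrix applied to the parameter error.
For two Gaussians, this matrix has only two eigenvalues, and both are positive.
\end{abstract}

\tableofcontents

\section{Introduction}

A diffusion model~\cite{HJA20,SSK21} generates samples by repeated denoising. Its
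denoiser is trained by gradient descent (GD) on a regression loss, the \emph{DDPM
objective}. Convergence proofs for these models usually assume that the training
has succeeded. Shah, Chen and Klivans~\cite{SCK23} proved that it does succeed for
the Gaussian mixture
\[
q=\frac1K\sum_{i=1}^K\N(\mu_i^*,\Id),\qquad \mu_1^*,\dots,\mu_K^*\in\R^d .
\]
Their argument compares GD with power iteration, with expectation-maximization (EM)
and with gradient EM, in different regimes. Each comparison leaves error terms to
be estimated, and the last two rely on existing convergence theorems. This raises
a question.
\begin{center}
\emph{Can GD on the DDPM objective be analyzed directly, without reference to
another algorithm?}
\end{center}
We show that it can, and that the direct analysis is short.

\begin{theorem}[Informal, see Theorem~\ref{thm:two}]\label{thm:inf2}
At any fixed noise level, randomly initialized GD on the DDPM objective finds the
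centers of a mixture of two Gaussians with $1/\poly(d)$ separation to accuracy
$\eps$. It takes $\poly(d)\log(1/\eps)$ steps and $\poly(d)/\eps^2$ samples.
\end{theorem}

\begin{theorem}[Informal, see Theorem~\ref{thm:K}]\label{thm:infK}
Suppose that the $K$ centers are $\Omega(\sqrt{\log K})$-separated and that each is
initialized to within a quarter of the separation. Then GD on the DDPM objective
finds them to accuracy $\eps$ in logarithmically many steps, from polynomially many
samples.
\end{theorem}

\noindent These are Theorems 1 and 2 of~\cite{SCK23}, with the same network and the
same loss (see Algorithm~\ref{alg}). One difference in wording needs comment. That
paper writes the separation as $\Omega(\sqrt{\log\min(K,d)})$, and its formal
statement and proof take $K\le\poly(d)$. In that range the condition is the same as
ours. Without a bound on $K$ the version with $\min(K,d)$ is false for every
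algorithm, as we show in Proposition~\ref{prop:lower}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Gradient descent on the empirical DDPM objective}\label{alg}
\KwIn{Noise level $t$, initial centers $\nu$, step size $\eta$, sample size $n$,
number of steps $H$}
Draw $n$ noisy samples once, and form the loss $\widehat L$ of
Section~\ref{sec:prelim}\;
Set $\theta^{(0)}=e^{-t}\nu$ and
$\theta^{(h+1)}=\theta^{(h)}-\eta\nabla\widehat L(\theta^{(h)})$ for $0\le h<H$\;
\Return $e^{t}\theta^{(H)}$\;
\end{algorithm}

\subsection{Related work}

\paragraph{Diffusion models and score estimation.}
Sampling guarantees that assume an accurate score include~\cite{CCL23,LLT23}. The
algorithms of~\cite{CKS24,GKL25} learn Gaussian mixtures through their scores, but
they do not train the network considered here.

\paragraph{Gradient descent for score matching.}
The closest work is~\cite{SCK23}, and we know of no other proof of its theorems.
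Zhang et al.~\cite{ZXZ25} study the same loss for an over-parameterized student and
a single Gaussian teacher. Luo and Hashemi~\cite{LH26} express score matching
gradients exactly through EM operators in mixed linear regression.
Tyurin~\cite{Tyu26} proves global convergence for a different loss, the reverse
Fisher divergence. For a single Gaussian teacher, he too writes the gradient as a
positive semidefinite matrix applied to the error.

\paragraph{Learning mixtures of Gaussians.}
We use no theorem about EM, but we borrow ideas from its analysis. For two
components, splitting the update along and orthogonal to the current iterate,
exploiting odd symmetry, and tracking the angle to the truth all come
from~\cite{DTZ17,XHM16}. For $K$ components, exponential bounds on the weight given
to a wrong cluster are central to~\cite{KC20,SN21}; we prove the one we need in a
few lines. Proposition~\ref{prop:lower} adapts the pigeonhole argument of Regev and
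Vijayaraghavan~\cite{RV17} to warm starts.

\subsection{Technical overview}

\paragraph{Two Gaussians: an exact formula.}
Let the noisy data have centers $\pm a$, and let the student have weight $\mu$ with
direction $v=\mu/\|\mu\|$. Whenever $\ip{\mu}{a}>0$, the population loss $L$
satisfies
\[
\nabla L(\mu)=\bigl[D\,vv^\top+A\,(\Id-vv^\top)\bigr](\mu-a)
\]
for two \emph{positive} scalars $A$ and $D$. Every gradient step therefore moves
closer to $a$, whatever the noise level and the separation. Positivity follows
from the signs of the integrands, so no Taylor expansion or tail integral is
needed.

\paragraph{Two Gaussians: a monotone margin.}
Both scalars are bounded below in terms of $\min\{\|\mu\|,\ip{v}{a}\}$. A gradient
step never decreases this quantity, so the contraction rate at initialization
persists. This one argument replaces the high noise stage, the low noise stage and
the projected algorithm of~\cite{SCK23}.

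\paragraph{Extending to general $K$.}
We use the classical Gauss--Newton argument for least squares with zero residual.
The gradient is the transposed Jacobian of the network applied to the residual,
and the residual is an averaged Jacobian applied to the parameter error. For
separated centers, the Jacobian in $\mu_i$ is close to $\Id$ on cluster $i$ and
close to $0$ elsewhere. So the gradient is $1/K$ times the parameter error, up to a
small \emph{relative} error. The comparison with gradient EM in~\cite{SCK23} leaves
an additive error instead, which limits the accuracy that it can certify.

\subsection{Preliminaries}\label{sec:prelim}

\paragraph{Diffusion models.}
Fix a noise level $t>0$ and put $\beta=\sqrt{1-e^{-2t}}$. A noisy sample is
$X=e^{-t}X_0+\beta Z$, where $X_0\sim q$ and $Z\sim\N(0,\Id)$ are independent. Let
$I$ be the component from which $X_0$ was drawn, and put $a_i=e^{-t}\mu_i^*$. Then
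$X=a_I+G$, where $G\sim\N(0,\Id)$ is independent of $I$.

\paragraph{Mixtures of Gaussians.}
For $\theta=(\mu_1,\dots,\mu_K)$, the student network of~\cite{SCK23} is
$s_\theta(x)=m_\theta(x)-x$, where
\[
m_\theta(x)=\sum_{i=1}^K w_i(x)\mu_i,\qquad
w_i(x)=\frac{\exp(-\|x-\mu_i\|^2/2)}{\sum_j\exp(-\|x-\mu_j\|^2/2)} .
\]
The target is $\theta^*=(a_1,\dots,a_K)$. The DDPM objective is
\[
L(\theta)=\tfrac12\,\E\,\|s_\theta(X)+Z/\beta\|^2 ,
\]
where the factor $\frac12$ only rescales the step size. Its average over $n$
independent pairs $(X_0,Z)$ is $\widehat L$.

We write $\nabla_i$ for the gradient in $\mu_i$, $\|\theta\|_\infty=\max_i\|\mu_i\|$,
and $\|V\|_{L^p}=(\E\|V\|^p)^{1/p}$. The letter $C$ denotes a sufficiently large
absolute constant. The next two lemmas are routine, and are proved in
Appendix~\ref{app:prelim}. The first is the denoising identity of
Vincent~\cite{Vin11}.

\begin{lemma}\label{lem:reg}
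Each of $\frac12\E\|m_\theta(X)-a_I\|^2$ and
$\frac12\E\|m_\theta(X)-m_{\theta^*}(X)\|^2$ differs from $L(\theta)$ by a constant
independent of $\theta$.
\end{lemma}

\begin{lemma}\label{lem:conc}
Let $R\ge\max\{1,\|\theta^*\|_\infty\}$, $\zeta>0$ and $\delta\in(0,1)$. If
\[
n\ge C\,\frac{KdR^2(R^2+d)^2\log(2Rd)\log^2(2/\delta)}{\beta^2\zeta^2},
\]
then with probability at least $1-\delta$ we have
$\sum_i\|\nabla_i\widehat L(\theta)-\nabla_iL(\theta)\|\le\zeta$ for all
$\|\theta\|_\infty\le R$ simultaneously.
\end{lemma}

\section{Mixtures of two Gaussians with any separation}\label{sec:two}

As in~\cite{SCK23}, we take $q=\frac12\N(\mu^*,\Id)+\frac12\N(-\mu^*,\Id)$; see
Remark~\ref{rem:center} for centering. The weights are tied as
$\theta=(\mu,-\mu)$, so that $m_\theta(x)=\tanh(\ip{\mu}{x})\mu$. In this section
$L$ and $\widehat L$ are functions of $\mu$, and $a=e^{-t}\mu^*$.

\subsection{Result and algorithm}

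\begin{theorem}\label{thm:two}
Suppose $\mathcal L\le\|\mu^*\|\le B$, where $0<\mathcal L\le1\le B$. Fix $t>0$ and
$\eps,\delta\in(0,1)$, and put
$\lambda=e^{-t}\mathcal L\delta^{3/2}/(2\sqrt d)$. Run Algorithm~\ref{alg} from
$\nu\sim\N(0,\Id)$ with $\eta=1/4$,
\[
H\ge \frac{C}{\lambda^{2}}\log\frac{B}{\lambda\eps}
\qquad\text{and}\qquad
n\ge\Bigl(\frac{B}{\lambda\beta}\Bigr)^{C}\frac1{\eps^2}.
\]
With probability at least $1-3\delta$, the output is within $\eps$ of $\mu^*$ or of
$-\mu^*$.
\end{theorem}

\paragraph{Comparison.}
Take $t=1$ and $\delta=d^{-1/2}$, the failure probability of the initialization
in~\cite{SCK23}. Then we use
$O(d^{5/2}\mathcal L^{-2}\log(dB/(\mathcal L\eps)))$ steps and
$\poly(d,B,1/\mathcal L)/\eps^2$ samples. For constant separation, their Theorem C.1
uses $\poly(d,B)/\eps^2$ samples and order $B^6\log(d/\eps)$ steps, where the proof
takes $B$ to be a large polynomial in $d$ (at least $d^{3/4}$). For small
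separation, their Theorem D.1 has factors $\eps^{-3}$ in the steps and $\eps^{-8}$
in the samples. Theorem~\ref{thm:two} covers both cases.

\subsection{Proof outline of Theorem~\ref{thm:two}}

The proof consists of three lemmas, which are proved in Appendix~\ref{app:two}. For
$\mu\ne0$, write
\[
r=\|\mu\|,\qquad v=\mu/r,\qquad b=\ip{v}{a},\qquad P=\Id-vv^\top ,
\]
and call $\omega(\mu)=\min\{r,b\}$ the \emph{margin} of $\mu$.

\paragraph{Part I: The population gradient.}
The first lemma is the main point of the proof. The second follows from it by plane
geometry.

\begin{lemma}\label{lem:grad}
If $\omega(\mu)>0$, then $\nabla L(\mu)=(D\,vv^\top+A\,P)(\mu-a)$ for some scalars
$A,D\in[\frac14\tanh^2\omega(\mu),\,4]$.
\end{lemma}

\begin{lemma}\label{lem:step}
If $\omega(\mu)>0$, then $\mu^+=\mu-\frac14\nabla L(\mu)$ satisfies
\[
\|\mu^+-a\|\le\bigl(1-\tfrac1{16}\tanh^2\omega(\mu)\bigr)\|\mu-a\|
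\qquad\text{and}\qquad \omega(\mu^+)\ge\omega(\mu).
\]
\end{lemma}

\noindent Population GD therefore converges linearly to $\pm a$ from every point
that is not orthogonal to $a$.

\paragraph{Part II: Sampling error.}
Small errors in the gradient cannot use up the margin before the iterate is close
to $a$. From then on, the margin is large automatically.

\begin{lemma}\label{lem:noise}
Let $0<\eps\le\lambda$, $\omega(\mu^{(0)})\ge2\lambda$ and
$R\ge\|a\|+\|\mu^{(0)}\|$. Put
\[
\kappa=\tfrac1{16}\tanh^2\lambda,\qquad
\zeta=\frac{\kappa\eps\lambda^2}{4R^2},\qquad
H_0=\Bigl\lceil\frac1\kappa\log\frac{2R}{\eps}\Bigr\rceil .
\]
If $\|\nabla\widehat L-\nabla L\|\le\zeta$ on the ball $\|\mu\|\le3R$, then GD on
$\widehat L$ with $\eta=1/4$ has $\|\mu^{(h)}-a\|\le\eps$ for all $h\ge H_0$.
\end{lemma}

\noindent A random start has margin at least $2\lambda$ with high probability, up to
the sign of $a$. Together with Lemma~\ref{lem:conc}, this gives the theorem.

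\section{Extension: mixtures of $K$ Gaussians from a warm start}\label{sec:K}

Let $K\ge2$, $\Delta=\min_{i\ne j}\|\mu_i^*-\mu_j^*\|$ and $\Delta_t=e^{-t}\Delta$.

\begin{assumption}[Separation]\label{as:sep}
$\Delta_t\ge64\sqrt{\log K}$.
\end{assumption}

\begin{assumption}[Initialization]\label{as:init}
The initial error $r_0=\max_i\|\nu_i-\mu_i^*\|$ is at most $\Delta/4$.
\end{assumption}

\begin{theorem}\label{thm:K}
Suppose that Assumptions~\ref{as:sep} and~\ref{as:init} hold and that
$\max_i\|\mu_i^*\|\le B$. Let $\eps,\delta\in(0,1)$. Run Algorithm~\ref{alg} with
$\eta=K$,
\[
H\ge\log_2\frac{2r_0}{\eps}\qquad\text{and}\qquad
n\ge C\,\frac{e^{2t}}{\beta^2}\cdot
\frac{K^3dB^2(B^2+d)^2\log(2Bd)\log^2(2/\delta)}{\eps^2}.
\]
With probability at least $1-\delta$, the output satisfies
$\|\tilde\mu_i-\mu_i^*\|\le\eps$ for every $i$.
\end{theorem}

\paragraph{Comparison.}
Theorem 16 of~\cite{SCK23} has running time $\poly(d,1/\eps)$, so $K\le d^c$ for
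some constant $c\ge1$. Their Lemma E.4 also uses this, and takes the separation
constant large enough to absorb powers of $K$. Since
$\log K\le c\log\min(K,d)$, their hypotheses imply ours at $t=O(1)$.

For their starting radius we use $O(\log(\eps^{-1}\log d))$ steps, as in their
Theorem E.1. For $t=\Theta(1)$ and $B\le\poly(d)$, our sample size is within their
$O(K^4d^5B^6/\eps^2)$, even at $\delta=\exp(-d^{0.99})$.\footnote{Their Theorem E.1
writes $t=\Theta(\eps)$, but its sample size is derived in their Lemma E.7 for
$t=\Omega(1)$. For small $t$, that derivation has the same factor $\beta^{-2}$ as
ours.} We do not need their restriction $\eps\ge1/\poly(d)$.

\paragraph{Proof sketch.}
Let $J_i(\theta)$ be the $d\times d$ Jacobian of $m_\theta(X)$ with respect to
$\mu_i$, and let $\mathcal B=\{\theta:\|\theta-\theta^*\|_\infty\le\Delta_t/4\}$. The
first lemma below is the only estimate required. The second follows from it by the
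Gauss--Newton argument, and iterating it gives the theorem. Full proofs are in
Appendix~\ref{app:K}.

\begin{lemma}\label{lem:jac}
Under Assumption~\ref{as:sep}, for all $\theta\in\mathcal B$, all $i$ and all
$u\in\R^d$,
\[
\|J_i(\theta)u-\one_{\{I=i\}}u\|_{L^2}\le\gamma\|u\|,\qquad\text{where }
\gamma=\frac1{6K^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:half}
Under Assumption~\ref{as:sep}, every $\theta\in\mathcal B$ satisfies
$\|\theta-K\nabla L(\theta)-\theta^*\|_\infty\le\frac12\|\theta-\theta^*\|_\infty$.
\end{lemma}

\appendix
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\paragraph{Roadmap.}
Appendix~\ref{app:prelim} proves the two preliminary lemmas.
Appendices~\ref{app:two} and~\ref{app:K} prove Theorems~\ref{thm:two}
and~\ref{thm:K}, and are independent of each other. Appendix~\ref{app:lower} shows
that the separation in Theorem~\ref{thm:K} has the right order; it is not used in
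either proof.

\section{Proofs from Section~\ref{sec:prelim}}\label{app:prelim}

Put $Y=X-Z/\beta$, so that the loss on one sample is
$\ell(\theta)=\frac12\|m_\theta(X)-Y\|^2$.

\begin{proof}[Proof of Lemma~\ref{lem:reg}]
The pair $(G,Z)$ is Gaussian and independent of $I$, with
$\mathrm{Cov}(Z,G)=\beta\,\Id$. Hence $\E[Z\mid X,I]=\beta G$ and
$\E[Y\mid X,I]=a_I$. By Bayes' rule, $\E[a_I\mid X]=m_{\theta^*}(X)$. Apply the
Pythagorean identity for conditional expectations twice.
\end{proof}

Our only external tool is the textbook uniform law for Lipschitz parametric
families. Below, $\|\cdot\|_{\psi_1}$ and $\|\cdot\|_{\psi_2}$ are the
sub-exponential and sub-Gaussian norms.

\begin{fact}[{\cite[Theorems 2.7.11, 2.14.2 and 2.14.5]{VW96}}]\label{fact:ep}
Let random variables $f_z$ be indexed by the unit ball of a $p$-dimensional normed
space. Suppose that $|f_z|\le F$ and $|f_z-f_{z'}|\le\Lambda\|z-z'\|$, where
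$\|F\|_{\psi_1}\le M$ and $\|\Lambda\|_{L^2}\le NM$ for some $N\ge2$. Let $\bar f_z$
be the average of $n$ independent copies of the process. Then
\[
\Bigl\|\sup_z|\bar f_z-\E f_z|\Bigr\|_{\psi_1}\le CM\sqrt{\frac{p\log N}{n}} .
\]
\end{fact}

\noindent The first cited theorem bounds the number of $L^2$ brackets of size $sM$
by $(6N/s)^p$ for $s\le1$. The second, with envelope $F+M$, then gives the bound in
expectation. The third passes to the $\psi_1$ norm at an extra cost of
$O(M(1+\log n)/n)$.

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Let $\|\theta\|_\infty\le R$, and let $u,u'$ be directions with
$\|u\|_\infty,\|u'\|_\infty\le1$. Put $\rho=R+\|X\|$ and $\rho'=R+\|Y\|$. With
$\xi_i=\ip{X-\mu_i}{u_i}$ we have
\[
\partial_uw_i=w_i\Bigl(\xi_i-\sum_jw_j\xi_j\Bigr),\qquad |\xi_i|\le\rho,\qquad
|\partial_{u'}\xi_i|\le1 .
\]
Hence $\sum_i|\partial_uw_i|\le2\rho$ and
$\sum_i|\partial_{u'}\partial_uw_i|\le8\rho^2$. It follows that
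$\|\partial_um_\theta\|\le3R\rho$ and
$\|\partial_{u'}\partial_um_\theta\|\le12R\rho^2$. Since $\|m_\theta-Y\|\le\rho'$,
\begin{equation}\label{eq:der}
|\partial_u\ell|\le3R\rho\rho',\qquad
|\partial_{u'}\partial_u\ell|\le21R\rho^2\rho' .
\end{equation}
These bounds also justify differentiating under the expectation throughout.

Apply Fact~\ref{fact:ep} to $f_z=\partial_u\ell(\theta)$, where $z=(\theta/R,u)$ has
the maximum norm over blocks. Take $p=2Kd$, $F=3R\rho\rho'$ and
$\Lambda=24R^2\rho^2\rho'$. Both $\rho$ and $\beta\rho'$ have $\psi_2$ norm
$O(R+\sqrt d)$, so we may take $M=CR(R^2+d)/\beta$ and $N=CR(R+\sqrt d)$. The
supremum over $u$ equals $\sum_i\|\nabla_i\widehat L-\nabla_iL\|$. Finally, a random
variable exceeds $\log(2/\delta)$ times its $\psi_1$ norm with probability at most
$\delta$.
\end{proof}

\section{Learning mixtures of two Gaussians}\label{app:two}

\subsection{The population gradient}

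Write $T=\tanh$. If $W\sim\N(b,1)$ and $f$ is odd and bounded, then
\begin{equation}\label{eq:odd}
\E f(W)=\E[f(W)\,T(bW)] .
\end{equation}
This is the Nishimori identity. It holds because the density of $W$ is an even
function times $1+T(bw)$. In particular, when $b\ge0$, an odd function that is
nonnegative on $[0,\infty)$ has nonnegative mean. We also use
$0\le yT'(y)\le T(y)$ for $y\ge0$, which follows from concavity.

\begin{proof}[Proof of Lemma~\ref{lem:grad}]
By Lemma~\ref{lem:reg} and symmetry, $L(\mu)$ equals
$\frac12\E\|T(\ip{\mu}{X})\mu-a\|^2$ plus a constant, where now $X\sim\N(a,\Id)$.
The variable $W=\ip{v}{X}\sim\N(b,1)$ is independent of $PX$, and $\E\,PX=Pa$. With
$T$ and its derivatives evaluated at $rW$ unless shown otherwise,
\begin{equation}\label{eq:g}
\nabla L(\mu)=\E\bigl[\,T\cdot(T\mu-a)+rT'\cdot(rT-b)\,X\,\bigr].
\end{equation}
Let $\omega=\omega(\mu)$ and $\tau=\E\,T(\omega W)^2$. Since
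$\Pr(|W|\ge1)\ge\Pr(|\N(0,1)|\ge1)>\frac14$, we have $\tau\ge\frac14\tanh^2\omega$.
It suffices to find $A,D\in[\tau,4]$.

\emph{Along $v$.} Let $\psi(y)=T(y)+yT'(y)$. This function is odd,
$T\le\psi\le2$ on $[0,\infty)$, and $\frac{d}{dc}\,[cT(cW)]=\psi(cW)$. By
\eqref{eq:g} and then \eqref{eq:odd},
\[
\ip{v}{\nabla L}=\E\bigl[\psi(rW)\,(rT(rW)-b)\bigr]
=\E\bigl[\psi(rW)\,(rT(rW)-bT(bW))\bigr]=D\,(r-b),
\]
where $D=\E[\psi(rW)\psi(SW)]$ and $S$ is an independent uniform point between $b$
and $r$. Both factors have the sign of $W$ and absolute value between
$|T(\omega W)|$ and $2$. So $\tau\le D\le4$. Note that $r-b=\ip{v}{\mu-a}$.

\emph{Orthogonal to $v$.} By \eqref{eq:g}, $P\nabla L=-A\,Pa=A\,P(\mu-a)$, where
$A=\E[T+rbT'-r^2TT']$. We have $-2TT'=T''$, and Gaussian integration by parts gives
$r^2\,\E T''=\E[r(W-b)T']$. Therefore
\[
A=g(b)+\tfrac12\,\E[rW\,T'(rW)]+\tfrac12\,b\,g'(b),\qquad\text{where }
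g(c)=\E_{V\sim\N(c,1)}T(rV).
\]
By the sign rule after \eqref{eq:odd}, $0\le\E[rWT'(rW)]\le g(b)$. The same rule
applied to $-T''$ shows that $g$ is concave on $[0,\infty)$. As $g$ is increasing
and $g(0)=0$, this gives $0\le bg'(b)\le g(b)$. Hence $g(b)\le A\le2$. Finally,
$g(b)=\E[T(rW)T(bW)]\ge\tau$ by \eqref{eq:odd}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
By Lemma~\ref{lem:grad}, $\mu^+-a$ is the image of $\mu-a$ under a symmetric matrix
with eigenvalues $1-D/4$ and $1-A/4$. This gives the contraction. Moreover
$\mu^+=r'v+s\,Pa$, where $r'=r+\frac D4(b-r)$ lies between $r$ and $b$, and
$s=A/4\in[0,1]$. Put $\omega=\omega(\mu)$ and $p=\|Pa\|$. Then
$\|\mu^+\|\ge r'\ge\omega$, and $\ip{\mu^+}{a}=r'b+sp^2$ is positive with
\[
\ip{\mu^+}{a}^2\ge r'^2b^2+2r'b\,sp^2\ge\omega^2(r'^2+s^2p^2)=\omega^2\|\mu^+\|^2 .
\]
So $\omega(\mu^+)\ge\omega$.
\end{proof}

\subsection{Sampling error}

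\begin{proof}[Proof of Lemma~\ref{lem:noise}]
We have $2\lambda\le\|a\|\le R$. Also $H_0\le2R/(\kappa\eps)$, because
$1+\log x\le x$. Hence $\zeta/\kappa\le\eps/2$ and
$2\zeta R/\lambda\le\lambda/H_0$. We prove by induction that
\[
\text{(i)}\ \ \|\mu^{(h)}-a\|\le(1-\kappa)^hR+\zeta/\kappa,\qquad\qquad
\text{(ii)}\ \ \omega(\mu^{(h)})\ge\lambda\max\{1,\,2-h/H_0\}.
\]
The lemma follows from (i). Both claims hold at $h=0$; assume them at $h$.

By (i), $\|\mu^{(h)}\|\le3R$, so $\mu^{(h+1)}$ is within $\zeta$ of the population
step $\mu^+$ from $\mu^{(h)}$. By (ii) and Lemma~\ref{lem:step}, that step contracts
by $1-\kappa$, which gives (i) at $h+1$.

Lemma~\ref{lem:step} also gives
$\|\mu^+\|\ge\omega(\mu^+)\ge\omega(\mu^{(h)})\ge\lambda$. Moving $\mu^+$ by at most
$\zeta<\lambda$ changes its norm by at most $\zeta$ and its unit vector by at most
$2\zeta/\lambda$. The margin therefore drops by at most
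$2\zeta R/\lambda\le\lambda/H_0$, which gives (ii) if $h+1\le H_0$. If $h+1>H_0$,
then (i) gives $\|\mu^{(h+1)}-a\|\le\eps\le\|a\|/2$. Such a point has norm at least
$\|a\|/2$ and makes an angle of at most $\pi/6$ with $a$. Its margin is thus at least
$\|a\|/2\ge\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:two}}

\begin{proof}
With probability at least $1-2\delta$ we have
$|\ip{\nu}{\mu^*}|\ge\delta\|\mu^*\|$ and $\|\nu\|\le\sqrt{d/\delta}$, by the bound
on the Gaussian density and Markov's inequality. Replacing $\mu^*$ by $-\mu^*$ does
not change $q$, so assume $\ip{\nu}{\mu^*}>0$. Then $\mu^{(0)}=e^{-t}\nu$ satisfies
\[
\omega(\mu^{(0)})\ge e^{-t}\min\{\delta,\ \mathcal L\delta^{3/2}/\sqrt d\}=2\lambda,
\qquad \|a\|+\|\mu^{(0)}\|\le B+\sqrt{d/\delta}\le B/\lambda .
\]
Apply Lemma~\ref{lem:noise} with $R=B/\lambda$ and accuracy $\lambda\eps$. Since
$\lambda\le\frac12$, we have $\kappa=\Theta(\lambda^2)$, so $H\ge H_0$ and
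$\zeta=\Theta(\lambda^7\eps/B^2)$. The gradient in the tied weight $\mu$ is
$\nabla_1-\nabla_2$. Hence Lemma~\ref{lem:conc} with radius $3R$ supplies the
hypothesis on $\nabla\widehat L$, except with probability $\delta$. The stated $n$
suffices because $d$ and $1/\delta$ are at most $\lambda^{-2}$. The output has error
at most $e^t\lambda\eps\le\eps$.
\end{proof}

\begin{remark}\label{rem:center}
If the mixture is not centered, subtract the mean of a separate batch of $n$
samples. The centers become $\pm\mu^*+c$ with $\E\|c\|^2\le(d+B^2)/n$, and the
population loss becomes $\theta\mapsto L(\theta-e^{-t}(c,c))$. For $\|c\|\le1$,
\eqref{eq:der} shows that this changes the gradient on $\|\mu\|\le3R$ by at most
$\poly(d,R,1/\beta)\|c\|$. By Markov's inequality, a sample size of the same form
absorbs this into $\zeta$, except with a further probability $\delta$.
\end{remark}

\section{Learning mixtures of $K$ Gaussians from a warm start}\label{app:K}

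\subsection{The Jacobian}

\begin{proof}[Proof of Lemma~\ref{lem:jac}]
Take $\|u\|=1$. It is enough to prove the bound conditionally on $I=k$ for each $k$,
so let $X=a_k+G$. Put $s_j=\|a_j-a_k\|$.

\emph{Wrong weights are small.} Fix $j\ne k$ and let
$\rho=\|\mu_j-\mu_k\|\ge s_j/2$. The distances $\|a_k-\mu_j\|$ and $\|a_k-\mu_k\|$
have difference at least $s_j/2$ and sum at least $\rho$. So, for the standard normal
variable $g=\ip{G}{\mu_j-\mu_k}/\rho$,
\[
\log\frac{w_j}{w_k}
=\rho g-\tfrac12\bigl(\|a_k-\mu_j\|^2-\|a_k-\mu_k\|^2\bigr)\le\rho\,(g-s_j/4).
\]
We have $w_j\le\min\{1,w_j/w_k\}\le(w_j/w_k)^{s_j/(4\rho)}$, since the exponent lies
in $[0,1]$. Taking expectations gives $\E w_j\le e^{-s_j^2/32}$. As $w_j^4\le w_j$,
\begin{equation}\label{eq:w}
\|w_j\|_{L^4}\le e^{-s_j^2/128}\qquad(j\ne k).
\end{equation}

\emph{Every error term contains a wrong weight.} Differentiating $m_\theta$ gives
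\[
J_i(\theta)u-\one_{\{i=k\}}u=(w_i-\one_{\{i=k\}})\,u
+\sum_{j\ne i}w_iw_j\,\ip{X-\mu_i}{u}\,(\mu_i-\mu_j).
\]
The first term has norm at most $\sum_{j\ne k}w_j$, and hence $L^2$ norm at most
$Ke^{-\Delta_t^2/128}$. For the term indexed by $j$, let
$s=\max\{s_i,s_j\}\ge\Delta_t\ge1$. Then
\[
\|w_iw_j\|_{L^4}\le e^{-s^2/128},\qquad
\|\ip{X-\mu_i}{u}\|_{L^4}\le3^{1/4}+\tfrac54s\le3s,\qquad
\|\mu_i-\mu_j\|\le3s,
\]
where the first bound is \eqref{eq:w}. By H\"older's inequality, this term has $L^2$
norm at most $9s^2e^{-s^2/128}$. Since $s^2e^{-s^2/256}\le95$ and $K\ge2$, the total
is at most
\[
10K\sup_{s\ge\Delta_t}s^2e^{-s^2/128}\le950K\,e^{-\Delta_t^2/256}\le950K^{-15}
\le\frac1{6K^2}.\qedhere
\]
\end{proof}

\subsection{Contraction}

\begin{proof}[Proof of Lemma~\ref{lem:half}]
Let $e=\theta-\theta^*$, with blocks $e_j$, and let $u\in\R^d$ be a unit vector. The
segment from $\theta^*$ to $\theta$ lies in $\mathcal B$. So Lemma~\ref{lem:jac}
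gives
\[
J_i(\theta)u=\one_{\{I=i\}}u+V_1,\qquad
m_\theta(X)-m_{\theta^*}(X)=\int_0^1\sum_jJ_j(\theta^*+se)\,e_j\,ds=e_I+V_2,
\]
with $\|V_1\|_{L^2}\le\gamma$ and $\|V_2\|_{L^2}\le K\gamma\|e\|_\infty$. By
Lemma~\ref{lem:reg}, $\ip{u}{\nabla_iL(\theta)}$ is the expected inner product of
these two vectors. The main term is
$\E\ip{\one_{\{I=i\}}u}{e_I}=\ip{u}{e_i}/K$. By Cauchy--Schwarz, the other three
terms total at most $3K\gamma\|e\|_\infty=\|e\|_\infty/(2K)$ in absolute value. Hence
$\|e_i-K\nabla_iL(\theta)\|\le\frac12\|e\|_\infty$ for every $i$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:K}}

\begin{proof}
Since $2\le\Delta\le2B$, the set $\mathcal B$ lies in $\{\|\theta\|_\infty\le2B\}$.
Apply Lemma~\ref{lem:conc} with $R=2B$ and $\zeta=e^{-t}\eps/(4K)$. On its event,
Lemma~\ref{lem:half} shows that whenever $\theta^{(h)}\in\mathcal B$,
\[
\|\theta^{(h+1)}-\theta^*\|_\infty
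\le\tfrac12\|\theta^{(h)}-\theta^*\|_\infty+\tfrac14e^{-t}\eps\le\tfrac14\Delta_t .
\]
The iterates start in $\mathcal B$, so they stay there. Summing the recursion gives
$e^t\|\theta^{(H)}-\theta^*\|_\infty\le2^{-H}r_0+\eps/2\le\eps$.
\end{proof}

\section{Additional proofs: the separation must be of order $\sqrt{\log K}$}
\label{app:lower}

\begin{proposition}\label{prop:lower}
For every $\tau>0$ there is $\gamma>0$ such that the following holds for all large
$p$, for $K=16^p$ and for all $d\ge p$. There are two uniform mixtures of $K$
identity-covariance Gaussians in $\R^d$, each with $\gamma\sqrt{\log K}$-separated
centers of norm $O(\sqrt{\log K})$, such that:
\begin{enumerate}
\item a single initialization is within distance $1$ of the centers of both;
\item some center of the first is at distance at least $2$ from all centers of the
second;
\item their total variation distance is at most $K^{-\tau}$.
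\end{enumerate}
\end{proposition}

\noindent Finding the centers to accuracy $1/2$ from this warm start therefore takes
$\Omega(K^\tau)$ samples. With $d=p$, this shows that separation
$C\sqrt{\log\min(K,d)}$ does not suffice for any polynomial sample bound when $K$ is
unrestricted. With $d=\lceil K^{1/c}\rceil$, it shows that for a fixed polynomial
bound the constant in that separation must grow with $c$.

\begin{proof}
We may take $d=p$, since further coordinates can be pure noise. Let
$\sigma=\gamma\sqrt{\log K}+2$. By a volume comparison, a maximal $\sigma$-separated
subset of the ball of radius $16\sigma$ contains $K$ points $\nu_1,\dots,\nu_K$. Fix a
unit vector $v$. For $s\in\{\pm1\}^K$, let $q_s$ have centers $\nu_i+s_iv$. For large
$p$ these have norm at most $\rho=30\gamma\sqrt p$, and any two distinct sign vectors
give mixtures with the required separation and with properties 1 and 2.

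For a multi-index $\alpha$, let $M_\alpha(s)=\frac1K\sum_i(\nu_i+s_iv)^\alpha$.
Expanding the density of $q_s$ relative to $\N(0,\Id)$ in Hermite polynomials and
using Cauchy--Schwarz gives
\[
4\,\mathrm{TV}(q_s,q_{s'})^2\le
\sum_\alpha\frac{(M_\alpha(s)-M_\alpha(s'))^2}{\alpha!}.
\]
For $k>p$, Jensen's inequality and the multinomial theorem give
\[
\sum_{|\alpha|=k}\frac{M_\alpha(s)^2}{\alpha!}\le\frac{\rho^{2k}}{k!}
\le(900e\gamma^2)^k .
\]
So the degrees above $p$ contribute at most $K^{-2\tau}$ once $\gamma$ is small.

There are at most $4^p$ indices with $|\alpha|\le p$, and each has
$|M_\alpha|\le\rho^p$. Cut each of these ranges into $2^{2^p}$ equal intervals. This
produces at most $2^{8^p}<2^K$ cells, so two distinct sign vectors share a cell. For
this pair, the degrees up to $p$ contribute at most
$4^p(2\rho^p2^{-2^p})^2\le K^{-2\tau}$ when $p$ is large. Property 3 follows.
\end{proof}

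\end{document}
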